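\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\title[Magnitude homology in the presence of $4$-cuts]
{Magnitude homology and order complexes in the presence of $4$-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneta and Yoshinaga decomposed the magnitude chain complex of a metric space into tensor products of order complexes of intervals, in gradings below the lengths of all $4$-cuts. We remove this restriction. For every metric space and every grading, the complex has a filtration whose quotients are direct sums of tensor products of order complexes of explicit upper sets of intervals. We also show that no decomposition of this kind into a direct sum exists in general.

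There are three groups of further results. First, the higher magnitude homology of a convex subset of any normed space vanishes. Second, we compute the magnitude homology of the chamber graph of any building. Third, a single finite graph of diameter two can have torsion of all orders, or a transcendental Poincar\'e series, and it is undecidable whether such a graph is diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The magnitude homology $H_n^{\Sigma,\ell}(X)$ was defined for graphs by Hepworth and Willerton \cite{HW}, and for metric spaces by Leinster and Shulman \cite{LS}. Kaneta and Yoshinaga \cite[Theorems 3.12 and 4.4]{KY} related it to the topology of posets. They proved that
\begin{equation}\label{eq:KY}
H_n^{\Sigma,\ell}(X)\simeq\bigoplus_{(a_0,\dots,a_m)}
H_{n-2m}\bigl(C_\bullet(I(a_0,a_1))\otimes\dots\otimes C_\bullet(I(a_{m-1},a_m))\bigr)
\end{equation}
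for $0<\ell<m_X$. The sum runs over the frames of length $\ell$, $I(a,b)$ is the interval poset, and $m_X$ is the infimum of the lengths of $4$-cuts (see \S\ref{sec:prelim} and \S\ref{sec:frames}). The restriction is severe: a graph with an induced cycle of length $4$ or $5$ has $m_X=3$.

Larger gradings have since been treated for particular classes of spaces. Gomi \cite{Go2} dealt with non-branching geodesic spaces, Asao and Wakatsuki \cite{AW} with geodetic spaces, and Koizumi \cite{Ko} with tope graphs. For general spaces Gomi \cite{Go1} constructed a spectral sequence by counting smooth points, but noted that it does not extend the description by order complexes. Koizumi and Liu \cite[\S2]{KL} observed that $4$-cuts also destroy the tensor product structure of the framed complexes of \cite{KY}.

The aim of this paper is to find what remains of \eqref{eq:KY} with no assumption on $X$ and $\ell$. We proceed in three steps.
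\begin{itemize}
\item[1.] Each chain is cut, from left to right, into maximal geodesic segments. The cutting points form its \emph{greedy frame}. (\S\ref{sec:greedy})
\item[2.] The chains with a given greedy frame form a basis of a tensor product as in \eqref{eq:KY}, with each interval replaced by an explicit upper set. (\S\ref{sec:greedy}, \S\ref{sec:boundary})
\item[3.] These tensor products make up the quotients of a filtration of the magnitude chain complex. (\S\ref{sec:filtration})
\end{itemize}
The outcome is Theorem \ref{thm:main}, which reduces to \eqref{eq:KY} when $\ell<m_X$. For finite spaces and for graphs the filtration is finite, and it yields a direct sum formula in a range $\ell<m_X^*$ that covers both \cite{KY} and \cite{AW} (Theorem \ref{thm:split}). For other spaces the filtration need not be well ordered, and the homological consequence we draw in all gradings is a vanishing criterion (\S\ref{sec:nondiscrete}).

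We then turn to applications and to the limits of the theorem.

First, in \S\ref{sec:convex}, we prove that $H_n^{\Sigma,\ell}(X)=0$ for all $\ell>0$ if $X$ is a convex subset of a normed space, or an injective metric space. Such spaces may have both branching geodesics and arbitrarily short $4$-cuts. Vanishing was known for uniquely geodesic spaces (\cite{Go2}, after \cite{KY,Ju,As}) and for Menger convex median spaces \cite{BK}.

Second, in \S\ref{sec:building}, we determine the magnitude homology of the chamber graph of every building. This includes the Cayley graphs of all Coxeter groups. Those of finite and affine type were computed in \cite{Ko}.

Third, in \S\ref{sec:diam2}, we ask whether the filtration can always be replaced by a direct sum, perhaps with a better choice of frames and posets. It cannot. We construct one graph of diameter two whose magnitude homology contains $\Z/k$ for every $k$ (Theorem \ref{thm:torsion}). No finite list of finite complexes produces this homology by tensor products, direct sums and shifts. In the earlier constructions of torsion \cite{KY,SS}, the graph depends on the group to be realized. The same method shows that no algorithm decides whether a finite graph is diagonal (Theorem \ref{thm:undec}). Hepworth and Willerton \cite{HW} asked for a graph-theoretic characterization of diagonal graphs (see \cite{MNST} for recent sufficient conditions), and it follows that no effectively checkable characterization exists. We also find a finite graph with transcendental Poincar\'e series (Theorem \ref{thm:transc}).

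The last three results are analogues of theorems of Anick \cite{An1,An2,An3} and Avramov \cite{Av} on graded algebras and loop spaces. Those theorems suggested the statements but are not used in the proofs.

\section{Magnitude homology and interval posets}\label{sec:prelim}

\subsection{Chains in a metric space}

We mostly keep the notation of \cite{KY}. Let $(X,d)$ be a metric space. A point $y$ is \emph{between} $x$ and $z$, written $x\preceq y\preceq z$, if $d(x,y)+d(y,z)=d(x,z)$. We write $x\prec y\prec z$ if also $x\ne y\ne z$.

A \emph{chain} of degree $n$ is a tuple $\bm x=(x_0,\dots,x_n)$ with $x_{i-1}\neq x_i$ for all $i$. Its length is $|\bm x|=\sum_i d(x_{i-1},x_i)$. It is \emph{geodesic} if $|\bm x|=d(x_0,x_n)$, and then all its subsequences are geodesic. A point $x_i$ with $0<i<n$ is \emph{smooth} if $x_{i-1}\prec x_i\prec x_{i+1}$.

Let $B_n^\ell(X)$ be the free abelian group on the chains of degree $n$ and length $\ell$, and put
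\[
\partial\bm x=\sum_{x_i\text{ smooth}}(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_n).
\]
The homology of $B_\bullet^\ell(X)$ is the \emph{magnitude homology} $H_n^{\Sigma,\ell}(X)$. Until \S\ref{sec:diam2} we assume $\ell>0$.

A \emph{$4$-cut} is a non-geodesic chain $(x_0,x_1,x_2,x_3)$ in which $x_1$ and $x_2$ are smooth. The infimum of the lengths of $4$-cuts is $m_X$, where $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:upper}
If $b$ is not between $a$ and $z$, and $b\preceq z\preceq z'$, then $b$ is not between $a$ and $z'$.
\end{lemma}
\begin{proof}
We have $d(a,z')\le d(a,z)+d(z,z')<d(a,b)+d(b,z)+d(z,z')$, and the right hand side equals $d(a,b)+d(b,z')$.
\end{proof}

\subsection{Posets and order complexes}

The \emph{interval poset} is $I(a,b)=\{x\mid a\prec x\prec b\}$, where $x\le y$ means $a\preceq x\preceq y$, or equivalently $x\preceq y\preceq b$. The geodesic chains from $a$ to $b\neq a$ are the tuples $(a,\sigma,b)$, where $\sigma$ is a strictly increasing, possibly empty, sequence in $I(a,b)$.

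For a poset $P$, let $C_\bullet(P)$ be the reduced chain complex of its order complex. Its basis consists of the strictly increasing sequences, the empty one having degree $-1$. We call $P$ \emph{acyclic} if $C_\bullet(P)$ is exact. The empty poset is not acyclic.

We use two standard facts. Order preserving maps $f,g$ with $f\le g$ pointwise are homotopic \cite[\S10]{Bj}. A non-empty \emph{directed} poset, that is, one in which any two elements have an upper bound, is acyclic, because every cycle lies in a cone.

\section{Greedy frames}\label{sec:frames}

\subsection{Frames and truncated intervals}\label{sec:greedy}

\begin{definition}
A \emph{frame} is a chain $F=(a_0,\dots,a_m)$, $m\ge1$, without smooth points. Its \emph{truncated intervals} are $J_1(F)=I(a_0,a_1)$ and
\[
J_k(F)=\{z\in I(a_{k-1},a_k)\mid a_{k-1}\text{ is not between }a_{k-2}\text{ and }z\}
\]
for $2\le k\le m$. We put
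\[
T^F_\bullet=\bigl(C_\bullet(J_1(F))\otimes\dots\otimes C_\bullet(J_m(F))\bigr)_{\bullet-2m}.
\]
\end{definition}

By Lemma \ref{lem:upper}, $J_k(F)$ is an upper set of $I(a_{k-1},a_k)$.

\begin{definition}
Let $\bm x=(x_0,\dots,x_n)$ be a chain, $n\geq1$. Put $i_0=0$. As long as $i_{k-1}<n$, let $i_k$ be the largest index $j$ such that $(x_{i_{k-1}},x_{i_{k-1}+1},\dots,x_j)$ is geodesic. This gives $0=i_0<\dots<i_m=n$. The \emph{greedy frame} of $\bm x$ is $\psi(\bm x)=(x_{i_0},\dots,x_{i_m})$.
\end{definition}

Unlike the frame of $\bm x$ in the sense of \cite{KY}, the greedy frame may contain smooth points of $\bm x$, and it always has the same length as $\bm x$.

\begin{proposition}\label{prop:fibre}
For every chain $\bm x$ of positive degree, $\psi(\bm x)$ is a frame. For a frame $F=(a_0,\dots,a_m)$, the chains with $\psi(\bm x)=F$ are exactly
\begin{equation}\label{eq:fibre}
\bm x=(a_0,\sigma_1,a_1,\sigma_2,\dots,\sigma_m,a_m),
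\end{equation}
where each $\sigma_k$ is a strictly increasing, possibly empty, sequence in $J_k(F)$. The $\sigma_k$ are determined by $\bm x$.
\end{proposition}
\begin{proof}
Consider any way of writing a chain in the form \eqref{eq:fibre} with all segments $(a_{k-1},\sigma_k,a_k)$ geodesic. For $0<k<m$, let $y_k$ be the point following $a_k$. The cutting is the greedy one if and only if no $(a_{k-1},\sigma_k,a_k,y_k)$ is geodesic, that is, if and only if no $a_k$ is between $a_{k-1}$ and $y_k$. By Lemma \ref{lem:upper}, this says that $a_k$ is not between $a_{k-1}$ and any point of $(\sigma_{k+1},a_{k+1})$. Equivalently, $(a_0,\dots,a_m)$ is a frame and $\sigma_{k+1}\subset J_{k+1}$ for $0<k<m$.
\end{proof}

\subsection{The boundary map}\label{sec:boundary}

The \emph{type} of a frame $F=(a_0,\dots,a_m)$ is the sequence
\[
\lambda(F)=(d(a_0,a_1),\dots,d(a_{m-1},a_m)).
\]
The types of frames of length $\ell$ are totally ordered by the lexicographic order.

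\begin{proposition}\label{prop:boundary}
Let $\bm x$ be as in \eqref{eq:fibre}, and let $\bm y$ be obtained by deleting a smooth point.
\begin{itemize}
\item[(1)] If the point belongs to some $\sigma_k$, then $\psi(\bm y)=F$.
\item[(2)] If the point is $a_k$, then $\lambda(\psi(\bm y))<\lambda(F)$. In this case $\sigma_k\ne\emptyset$, and $(a_{k-1},u,a_k,v)$ is a $4$-cut, where $u$ and $v$ are the points preceding and following $a_k$ in $\bm x$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) follows from Proposition \ref{prop:fibre}. In (2), $a_k$ is between $u$ and $v$ but not between $a_{k-1}$ and $v$. Hence $u\ne a_{k-1}$, so $u\in\sigma_k$ and $(a_{k-1},u,a_k,v)$ is a $4$-cut. The chains $\bm x$ and $\bm y$ agree up to and including the point after $a_{k-1}$, so $\psi(\bm y)$ begins with $a_0,\dots,a_{k-1}$. The chain $(a_{k-1},\sigma_k)$ is geodesic. The chain $(a_{k-1},\sigma_k,v)$ is not, since it has the same length and ends as $(a_{k-1},\sigma_k,a_k,v)$. So the next point of $\psi(\bm y)$ is $u$, and $d(a_{k-1},u)<d(a_{k-1},a_k)$.
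\end{proof}

\section{Interval decompositions in arbitrary grading}

\subsection{The filtration}\label{sec:filtration}

Let $B^{\le\lambda}_\bullet$ and $B^{<\lambda}_\bullet$ be spanned by the chains of length $\ell$ whose greedy frame has type $\le\lambda$ and $<\lambda$, respectively. We say that $X$ has \emph{discrete distances} if $d$ takes only finitely many values below any given bound. Examples are finite metric spaces and connected graphs, finite or not.

\begin{theorem}\label{thm:main}
Let $X$ be any metric space and $\ell>0$.
\begin{itemize}
\item[(1)] The $B^{\le\lambda}_\bullet$ form an exhaustive filtration of $B_\bullet^\ell(X)$ by subcomplexes, and
\[
B^{\le\lambda}_\bullet/B^{<\lambda}_\bullet\simeq\bigoplus_{\lambda(F)=\lambda}T^F_\bullet .
\]
\item[(2)] If $X$ has discrete distances, the filtration is finite. Hence there is a spectral sequence converging to $H_n^{\Sigma,\ell}(X)$ whose $E^1$-term in total degree $n$ is $\bigoplus_{|F|=\ell}H_n(T^F_\bullet)$.
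\end{itemize}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{prop:boundary}, $B^{\le\lambda}_\bullet$ is a subcomplex, and the differential of the quotient deletes only points of the $\sigma_k$. All these points are smooth. Let $p_k\ge-1$ be the degree of $\sigma_k$ in $C_\bullet(J_k(F))$. The chain \eqref{eq:fibre} has degree $n=\sum_k(p_k+2)$. The $j$-th point of $\sigma_k$, counted from $0$, has index $\sum_{h<k}(p_h+2)+j+1$. It is therefore deleted with the sign $-(-1)^{p_1+\dots+p_{k-1}+j}$. So $\bm x\mapsto(-1)^n\sigma_1\otimes\dots\otimes\sigma_m$ is a chain map, and it is bijective by Proposition \ref{prop:fibre}.

(2) There are only finitely many ways to write $\ell$ as a sum of positive distances.
\end{proof}

\subsection{Direct sum decompositions}

Only some of the $4$-cuts obstruct a direct sum formula.

\begin{definition}
Let $m_X^*$ be the infimum of the lengths of those $4$-cuts $(x_0,x_1,x_2,x_3)$ for which $I(x_0,x_2)$ is not directed.
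\end{definition}

Clearly $m_X^*\ge m_X$. If $X$ is \emph{geodetic}, that is, all intervals are totally ordered, then $m_X^*=\infty$.

\begin{theorem}\label{thm:split}
Suppose that $\ell<m_X$, or that $X$ has discrete distances and $\ell<m_X^*$. Then
\begin{equation}\label{eq:split}
H_n^{\Sigma,\ell}(X)\simeq\bigoplus_{|F|=\ell}H_n(T_\bullet^F).
\end{equation}
\end{theorem}
\begin{proof}
The $4$-cut in Proposition \ref{prop:boundary} (2) has length at most $\ell$. If $\ell<m_X$, this case never occurs, and $B^\ell_\bullet(X)\simeq\bigoplus_FT^F_\bullet$.

Now assume the second hypothesis. Call $F$ \emph{negligible} if some $J_k(F)$ is non-empty and directed. Then $T_\bullet^F$ is exact by the K\"unneth formula. Whenever Proposition \ref{prop:boundary} (2) applies, $I(a_{k-1},a_k)$ is directed. Its non-empty upper set $J_k(F)$ is then directed too, so $F$ is negligible. Thus the direct sum of the $T^F_\bullet$ over the other frames is a subcomplex of $B_\bullet^\ell(X)$. The quotient has a finite filtration with exact quotients, and so is exact.
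\end{proof}

\begin{remark}
A point $z\in I(a_{k-1},a_k)\smallsetminus J_k(F)$ gives a $4$-cut $(a_{k-2},a_{k-1},z,a_k)$. So for $\ell<m_X$ nothing is truncated, and \eqref{eq:split} is \eqref{eq:KY}. For a geodetic space with discrete distances, \eqref{eq:split} says that the homology is free on the frames all of whose truncated intervals are empty. This is the basis found in \cite{AW} by means of minimal projective resolutions.
\end{remark}

\begin{example}
Formula \eqref{eq:split} can fail at $\ell=m_X^*$. Let $X$ be the square $1,2,3,4$ with a fifth vertex joined to $1$ and $2$. The $4$-cut $(4,3,2,5)$ shows that $m_X^*=3$. Both truncated intervals of $F=(4,3,5)$ are empty, so $F$ generates a summand $\Z$ of $E^1$. But $F=\partial\bigl((4,3,2,5)-(4,1,2,5)\bigr)$. Hence for $n=2$ the left hand side of \eqref{eq:split} has smaller rank than the right.
\end{example}

\subsection{Spaces with non-discrete distances}\label{sec:nondiscrete}

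The assumption on distances in Theorems \ref{thm:main} (2) and \ref{thm:split} cannot be dropped.

\begin{example}
Let $X=\{0,3\}\cup\{x\in\R\mid 1<x<2\}$ with $d(x,y)=\min(|x-y|,2)$. This space is geodetic. The chains of length $3$ from $0$ to $3$ are the increasing chains with at least one inner point. They span the unreduced chain complex of a simplex, shifted by $2$, and contribute $\Z$ to $H_2^{\Sigma,3}(X)$. Their greedy frames are the $F=(0,x,3)$, and $J_1(F)$ is acyclic for each of them. (The arXiv version of \cite{AW} states its formula for all geodetic spaces. The example shows that a finiteness assumption is needed there as well.)
\end{example}

The last tensor factor, however, can be used in any space.

\begin{proposition}\label{prop:vanish}
Let $X$ be any metric space. If $J_m(F)$ is acyclic for every frame $F=(a_0,\dots,a_m)$ of length $\ell$, then $H_n^{\Sigma,\ell}(X)=0$ for all $n$.
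\end{proposition}
\begin{proof}
For a chain $\bm x$ with greedy indices $i_0<\dots<i_m$, put $\kappa(\bm x)=(-m,i_{m-1})$, and order these pairs lexicographically. Deleting a point of $\sigma_m$ preserves $\kappa$. We claim that deleting a smooth point $x_j$ with $j\le i_{m-1}$ lowers $\kappa$.

Label the points of the new chain $\bm y$ by their indices in $\bm x$, and let $i_0'<\dots<i'_{m'}$ be the labels of its greedy frame. Since $x_j$ is smooth, a stretch of $\bm y$ is geodesic if and only if the stretch of $\bm x$ with the same ends is. By induction, $i_k'\le i_k$ whenever both are defined. Hence $m'\ge m$. If $m'=m$, the point labelled $i'_{m-1}$ has index less than $i_{m-1}$ in $\bm y$, because one of the labels $0,\dots,i_{m-1}$ is missing. This proves the claim.

So $\kappa$ defines a filtration, which is finite in each degree. Its quotients split according to $(x_0,\dots,x_{i_{m-1}})$ and $x_n$. By Proposition \ref{prop:fibre}, each summand is a shift of some $C_\bullet(J_m(F))$, up to the sign of the differential, and is therefore exact.
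\end{proof}

\section{Computations in all gradings}

\subsection{Convex subsets of normed spaces}\label{sec:convex}

\begin{theorem}\label{thm:convex}
Suppose that for every $c\in X$ and $0<t<1$ there is a map $f\colon X\to X$ such that
\[
d(f(x),f(y))\le t\,d(x,y),\qquad d(x,f(x))\le(1-t)\,d(x,c)
\]
for all $x,y$. Then $H_n^{\Sigma,\ell}(X)=0$ for all $n$ and all $\ell>0$.
\end{theorem}
\begin{proof}
We have $f(c)=c$, so $d(f(x),c)\le t\,d(x,c)$. The triangle inequality then forces $d(f(x),c)=t\,d(x,c)$, and $x\prec f(x)\prec c$ for $x\ne c$. If $x\preceq y\preceq c$, then
\[
d(f(x),f(y))+d(f(y),c)\le t\,d(x,c)=d(f(x),c),
\]
so $f(x)\preceq f(y)\preceq c$.

Let $F=(a_0,\dots,a_m)$ be a frame, and put $b=a_{m-1}$, $c=a_m$, $J=J_m(F)$. Since $J$ is an upper set of $I(b,c)$, the map $f$ restricts to an order preserving self-map of $J$. If $m\geq 2$, then $J$ is cut out of $I(b,c)$ by a strict inequality which holds at $z=c$. So in all cases $f(b)\in J$ for small $t$. Now $x\le f(x)\ge f(b)$ for all $x\in J$, so $J$ is contractible. Apply Proposition \ref{prop:vanish}.
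\end{proof}

A \emph{conical bicombing} on $X$ is a choice of constant speed geodesics $\gamma_{xy}\colon[0,1]\to X$ from $x$ to $y$ such that
\[
d(\gamma_{xy}(t),\gamma_{x'y'}(t))\le(1-t)d(x,x')+t\,d(y,y').
\]
Line segments give one on any convex subset of a normed space. Every injective metric space has one \cite[Proposition 3.8]{La}. Taking $f(x)=\gamma_{cx}(t)$, we obtain the following.

\begin{corollary}
If $X$ has a conical bicombing, then $H_n^{\Sigma,\ell}(X)=0$ for all $n$ and all $\ell>0$. This holds in particular for convex subsets of normed spaces and for injective metric spaces.
\end{corollary}

\subsection{Buildings}\label{sec:building}

Let $(W,S)$ be a Coxeter system with length function $l$ and right weak order $\le$. A subset $E\subset S$ is \emph{spherical} if it generates a finite group $W_E$. The longest element of this group is denoted by $w_E$. Put $D(w)=\{s\in S\mid s\le w\}$, and let $\Inv(w)$ be the set of reflections $r$ with $l(rw)<l(w)$. We use the following standard facts \cite[Chapters 1--3]{BB}.
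\begin{itemize}
\item[(a)] $D(w)$ is spherical, and $w_E\le w$ for $E\subset D(w)$.
\item[(b)] For spherical $E$ we have $D(w_E)=E=w_EEw_E$, and $\Inv(w_E)$ is the set of reflections of $W_E$. Moreover $l(w_Ev)=l(w_E)+l(v)$ if and only if $E\cap D(v)=\emptyset$.
\item[(c)] If $l(vw)=l(v)+l(w)$, then $\Inv(vw)=\Inv(v)\sqcup v\Inv(w)v^{-1}$.
\end{itemize}
Let $X$ be the set of chambers of a building of type $(W,S)$, with Weyl distance $\rho\colon X\times X\to W$. The metric of the chamber graph is $d=l\circ\rho$. The description of minimal galleries by reduced words \cite[Chapter 5]{AB} gives two more facts.
\begin{itemize}
\item[(d)] $x\preceq y\preceq z$ if and only if $l(\rho(x,y)\rho(y,z))=d(x,y)+d(y,z)$. In that case $\rho(x,z)=\rho(x,y)\rho(y,z)$.
\item[(e)] The map $y\mapsto\rho(x,y)$ is an isomorphism from $I(x,z)$ onto the poset $\{v\mid 1<v<\rho(x,z)\}$.
\end{itemize}

\begin{theorem}
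The group $H_n^{\Sigma,\ell}(X)$ is free abelian. It has a basis indexed by the sequences of chambers $(a_0,\dots,a_m)$ such that $\rho(a_{k-1},a_k)=w_{E_k}$ for spherical subsets $E_1\supseteq\dots\supseteq E_m\neq\emptyset$ with
\[
\sum_k|E_k|=n,\qquad\sum_kl(w_{E_k})=\ell .
\]
\end{theorem}
\begin{proof}
Let $E\subset S$ and $w\in W$ be such that $E'=E\cap D(w)$ is non-empty. Put $J(E,w)=\{v<w\mid E\cap D(v)\ne\emptyset\}$. By (a), $v\mapsto w_{E\cap D(v)}$ is an order preserving self-map of $J(E,w)$ lying below the identity. Hence $J(E,w)$ is homotopy equivalent to the image, which is
\[
\{w_{E''}\mid\emptyset\ne E''\subset E'\}\smallsetminus\{w\}.
\]
If $w\ne w_{E'}$, this poset has a maximum. If $w=w_{E'}$, it is a sphere of dimension $|E'|-2$.

For a frame $F$, (e) gives $J_1(F)\simeq J(S,\rho(a_0,a_1))$. Suppose $\rho(a_{k-2},a_{k-1})=w_E$, and put $w=\rho(a_{k-1},a_k)$. By (b), (d) and (e), the condition that $a_{k-1}$ is not smooth means $E\cap D(w)\ne\emptyset$, and $J_k(F)\simeq J(E,w)$. By induction on $k$, the complex $T_\bullet^F$ is exact unless $F$ comes from a flag $E_1\supseteq\dots\supseteq E_m$ as in the statement. In that case its homology is $\Z$, in degree $\sum_k|E_k|$.

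It remains to show that the spectral sequence degenerates. For a chain $\bm x$ put $v_i=\rho(x_{i-1},x_i)$, $g_i=v_1\cdots v_{i-1}$ and
\[
\nu(\bm x)=\sum_i|S\cap g_i\Inv(v_i)g_i^{-1}|.
\]
(This counts wall crossings, like the length vector of \cite{Ko}.) By (c) and (d), deleting a smooth point does not change $\nu$. So the filtered complex splits according to $\nu$, and $\nu(\bm x)=\nu(\psi(\bm x))$. For a frame coming from a flag, (b) shows that $g_kE_kg_k^{-1}\subset S$, and that $g_k\Inv(w_{E_k})g_k^{-1}$ is the set of reflections of the subgroup generated by $g_kE_kg_k^{-1}$. Hence $\nu(F)=\sum_k|E_k|$. In each summand, $E^1$ is therefore free and concentrated in one total degree, and the theorem follows.
\end{proof}

\section{Graphs of diameter two}\label{sec:diam2}

In a graph of diameter two every interval is an antichain, so the $E^1$-term of Theorem \ref{thm:main} is free and easy to list. We show that the magnitude homology can nevertheless be very complicated.

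\subsection{Patterns}

\begin{definition}
A \emph{pattern} $(Q,R)$ consists of a non-empty finite directed graph $Q$ and a set $R$ of ordered pairs $(x,z)$ of vertices, each joined by some path $x\to y\to z$. Loops are allowed in $Q$, but parallel arrows are not.

Take a letter $a_{xy}$ of length $1$ and degree $0$ for each arrow $x\to y$, and a letter $t_{xz}$ of length $2$ and degree $1$ for each $(x,z)\in R$. Let $A(Q,R)$ be the path algebra over $\Z$ on these letters. Its basis consists of the composable words, including an empty word at each vertex. Define a differential by the graded Leibniz rule and
\[
\delta a_{xy}=0,\qquad\delta t_{xz}=\sum_{x\to y\to z}a_{xy}a_{yz}.
\]
The words of length $\ell$ from $x$ to $z$ span a subcomplex $A^\ell(x,z)$, called a \emph{block}.
\end{definition}

We call a complex \emph{pure} if its homology is free and concentrated in degree $0$. Direct sums and tensor products of pure complexes of free abelian groups are pure.

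We regard an undirected graph as having two opposite arrows for each edge. If $G$ is a finite graph of diameter two, let $A(G)$ be the algebra obtained by taking for $R$ all pairs at distance two, and let $A^\ell(G)$ be its part of length $\ell$. Recall that $G$ is \emph{diagonal} if $H_n^{\Sigma,\ell}(G)=0$ whenever $n\ne\ell$.

\begin{lemma}\label{lem:dual}
The group $H_k(A^\ell(G))$ has the same rank as $H_{\ell-k}^{\Sigma,\ell}(G)$ and the same torsion as $H_{\ell-k-1}^{\Sigma,\ell}(G)$. In particular, $G$ is diagonal if and only if $A(G)$ is pure.
\end{lemma}
\begin{proof}
Words of length $\ell$ and degree $k$ correspond to chains of length $\ell$ and degree $\ell-k$. Both $\delta$ and the transpose of $\partial$ insert a midpoint into a step of length two. Suppose that the new point has index $i$ and that $j$ letters $t$ precede the step. The two signs are $(-1)^j$ and $(-1)^i$, and $i+j$ is the length of the chain up to the new point. Multiply each word by $(-1)^p$, where $p$ is the sum of these lengths over all its letters $t$. This identifies $A^\ell(G)$ with the dual complex of $B^\ell_\bullet(G)$. Now apply the universal coefficient theorem.
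\end{proof}

\subsection{Realization of patterns}

\begin{theorem}\label{thm:real}
From a pattern $(Q,R)$ one can effectively construct a finite graph $G$ of diameter two with the following property. For every $\ell>0$, the complex $A^\ell(G)$ is quasi-isomorphic to a finite direct sum of tensor products of blocks of $A(Q,R)$, and every block of length $\ell$ occurs as a summand.
\end{theorem}
\begin{proof}
\emph{Step 1: an undirected pattern.} Let $Y$ be the graph on $Q\times\Z/5$ with an edge between $(x,i)$ and $(y,i+1)$ for each arrow $x\to y$. Let $R'$ consist of the pairs $((x,i),(z,i+2))$ with $(x,z)\in R$, and their reverses. The two vertices of such a pair are distinct and non-adjacent, and their common neighbours are the $(y,i+1)$ with $x\to y\to z$.

Put $A=A(Y,R')$. The letters that raise the second coordinate by their length generate a subalgebra $A_+$, and the reverse letters generate a subalgebra $A_-$. Both are closed under $\delta$. The non-zero blocks of $A_+$ are copies of those of $A(Q,R)$. Reversal of words, with the sign $(-1)^{k(k-1)/2}$ in degree $k$, identifies them with those of $A_-$. Cutting words into maximal runs in $A_+$ or $A_-$ writes $A$ as a direct sum of tensor products of these blocks.

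\emph{Step 2: the graph.} For every subset $\{x,z\}\subset Y$ with $(x,z)\notin R'$, where $x=z$ is allowed, add a new vertex adjacent to $x$ and $z$. Call the new vertices \emph{hubs}, and join any two hubs. The resulting graph $G$ has diameter two. Let $N(x)\neq\emptyset$ be the set of hubs adjacent to $x\in Y$. For $x\ne z$, the set $N(x)\cap N(z)$ is empty if $(x,z)\in R'$ and has one element otherwise. In particular $A$ is a subcomplex of $A(G)$.

For $v,w\in G$ and $\ell>0$, let $D^\ell(v,w)$ be spanned by the words of length $\ell$ from $v$ to $w$ whose inner vertices are all hubs. Give it the differential $\delta'$ consisting of the terms of $\delta$ that insert a hub. We claim that $D^\ell(v,w)$ is pure, except when $(v,w)=(x,z)\in R'$ and $\ell\in\{2,3\}$. In these cases $H_0$ is free, and the remaining homology is $H_1\simeq\Z$, generated respectively by $t_{xz}$ and by
\[
\tau_{xz}=\sum_{h\in N(x)}a_{xh}t_{hz}-\sum_{h\in N(z)}t_{xh}a_{hz}.
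\]

Since the hubs are pairwise adjacent, a letter $t$ can occur only at an end of the word that lies in $Y$. So the claim is clear if $\ell=1$ or if $v$ and $w$ are hubs. For $x\in Y$ and a hub $h$, the complex $D^2(x,h)$ is pure: its only possible word of degree $1$ is $t_{xh}$, and $\delta't_{xh}$ is a non-empty sum of distinct words. The same holds for $D^2(h,x)$. Suppose that exactly one of $v,w$ lies in $Y$ and $\ell\ge2$, or that both do and $\ell\ge4$. Cut off a piece of length $2$ at each end lying in $Y$. This writes $D^\ell(v,w)$ as a direct sum of these pure complexes, or of tensor products of two of them.

There remain $v=x$ and $w=z$ in $Y$ with $\ell\in\{2,3\}$. For $\ell=2$ the claim follows from the description of $N(x)\cap N(z)$. For $\ell=3$, an element of degree $1$ has the form
\[
\sum_{h\in N(x)\smallsetminus N(z)}\xi_h\,a_{xh}t_{hz}
+\sum_{h'\in N(z)\smallsetminus N(x)}\eta_{h'}\,t_{xh'}a_{h'z}.
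\]
Extend $\xi$ and $\eta$ by zero to $N(x)\cap N(z)$. The image of this element is $\sum(\xi_h+\eta_{h'})a_{xh}a_{hh'}a_{h'z}$, summed over $h\in N(x)$ and $h'\in N(z)$ with $h\ne h'$. Over $\Z$ and over every field, the kernel is zero if $N(x)\cap N(z)\neq\emptyset$, and is spanned by $\tau_{xz}$ otherwise. As the rank does not depend on the field, the cokernel is free. The claim is proved.

\emph{Step 3: a smaller model of $A(G)$.} Write $\sim$ for adjacency in $G$. For adjacent $x,y\in Y$ and for $(x,z)\in R'$, define elements of $A(G)$ by
\[
\dot a_{xy}=\sum_{x\sim v\sim y}a_{xv}a_{vy},\qquad
\dot t_{xz}=\sum_{v\sim x,\ v\not\sim z}a_{xv}t_{vz}-\sum_{w\sim z,\ w\not\sim x}t_{xw}a_{wz}.
\]
Let $[\,\cdot\,]$ denote the truth value, $0$ or $1$. A walk $x,v,w,z$ occurs in $\delta\dot t_{xz}$ with coefficient $[v\not\sim z]-[w\not\sim x]=[w\sim x]-[v\sim z]$. Hence
\begin{equation}\label{eq:dot}
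\delta t_{xz}=\sum_ya_{xy}a_{yz},\qquad
\delta\dot t_{xz}=\sum_y(\dot a_{xy}a_{yz}-a_{xy}\dot a_{yz}),
\end{equation}
where $y$ runs over the common neighbours of $x$ and $z$. These all lie in $Y$.

Discard from the elements $a_{xy},\dot a_{xy},t_{xz},\dot t_{xz}$ the terms having an inner vertex in $Y$. By Step 2, what is left is part of a basis of $\bigoplus H_*(D^\ell(v,w))$. It can be completed to a basis by elements $b$ of degree $0$, each lying in one $D^\ell(v,w)$.

Now regard $a,\dot a,t,\dot t,b$ as formal letters, with their lengths and degrees. Let $M$ be the free abelian group on the non-empty composable words in these letters in which consecutive letters meet at vertices of $Y$. Define its differential by \eqref{eq:dot} and the Leibniz rule. Multiplication gives a chain map $M\to\bigoplus_{\ell>0}A^\ell(G)$.

Filter the source by the number of junctions between letters, and the target by the number of inner vertices lying in $Y$. These decreasing filtrations are finite in each length, and the map preserves them. The $r$-th quotient of the source has zero differential. That of the target is
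\[
\bigoplus D^{\ell_0}(v_0,v_1)\otimes\dots\otimes D^{\ell_r}(v_r,v_{r+1}),\qquad v_1,\dots,v_r\in Y.
\]
The factors have free homology. By the K\"unneth formula and the choice of the letters, the map is a quasi-isomorphism on each quotient. Hence it is a quasi-isomorphism.

\emph{Step 4: the structure of $M$.} Let $\Omega$ be the path algebra on the formal letters $a,\dot a,t,\dot t$, with the differential \eqref{eq:dot}. Cutting words at the letters $b$ writes $M$ as a direct sum of tensor products of blocks of $\Omega$. The words without $b$ give the part of $\Omega$ of positive length.

We decompose $\Omega$ in the manner of an algebra of noncommutative differential forms (compare \cite[\S1]{CQ}). Let $\bar A$ be the part of $A$ of positive length. Define $\theta\colon\bar A\to\Omega$ by $\theta(a_{xy})=\dot a_{xy}$, $\theta(t_{xz})=\dot t_{xz}$ and
\[
\theta(fg)=\theta(f)g+(-1)^{|f|}f\theta(g),
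\]
where $|f|$ is the length of the word $f$. By \eqref{eq:dot}, $\theta$ commutes with $\delta$ on letters. Since $\theta$ preserves degrees and $\delta$ preserves lengths, they commute on all words. Taking tensor products over the vertices, we obtain a chain map
\[
\bigoplus_{k\ge0}A\otimes\bar A^{\otimes k}\longrightarrow\Omega,\qquad
f_0\otimes\dots\otimes f_k\longmapsto f_0\,\theta(f_1)\cdots\theta(f_k).
\]
A basis element of the source is a word of $A$ with $k$ marked letters, namely the first letters of $f_1,\dots,f_k$. Its image is the same word with dots on the marked letters, plus terms in which some dots have moved to the right. So the map is unitriangular, and hence an isomorphism. Together with Steps 1 and 3 this proves the theorem. The blocks of length $\ell$ occur in the summand $A_+$ of the term $k=0$.
\end{proof}

\subsection{Torsion of all orders}

\begin{theorem}\label{thm:torsion}
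There is a graph $G$ of diameter two with $455$ vertices such that $\Z/k$ is a direct summand of $H_{2k+2}^{\Sigma,2k+3}(G)$ for every $k\ge1$.
\end{theorem}
\begin{proof}
Let $Q$ have the vertices $\alpha,p_0,p_1,p_2,r,\omega$, with loops at $p_0,p_1,p_2,r$ and the arrows
\[
\alpha\to p_0\to p_1\to p_2,\qquad p_i\to r\quad(i=0,1,2),\qquad r\to\omega.
\]
Let $R$ consist of the eight pairs
\[
(p_0,p_1),\ (p_1,p_2);\quad(p_0,r),\ (p_1,r),\ (p_2,r);\quad(\alpha,r);\quad(p_0,\omega),\ (p_1,\omega).
\]
The graph $G$ of Theorem \ref{thm:real} has $30$ vertices in $Y$ and $30+\binom{30}2-40=425$ hubs.

Put $N=2k$. A path of length $N+3$ from $\alpha$ to $\omega$ is determined by its steps among the $p_i$. Record them as a word $u$ of length at most $N$, writing $x$ for a loop and $y$ for a step $p_i\to p_{i+1}$. Denote the path by $[u]$, and put $[u]=0$ if $y$ occurs more than twice. The four groups of pairs give the following defining relations of $H_0(A^{N+3}(\alpha,\omega))$.
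\begin{itemize}
\item $[uxyu']+[uyxu']=0$.
\item $[u]+[ux]+[uy]=0$ if $|u|<N$.
\item $[\emptyset]=0$.
\item $[u]=0$ if $|u|=N$ and $y$ occurs at most once.
\end{itemize}
The second family eliminates the shorter words, by $[u]=\pm[u(x+y)^{N-|u|}]$. So $H_0$ is the degree $N$ part of $\Z\langle x,y\rangle/(xy+yx,\,y^3)$ modulo $(x+y)^N$, $x^N$ and $x^{N-1}y$. This degree $N$ part has the basis $x^N,x^{N-1}y,x^{N-2}y^2$, and
\[
(x+y)^N=(x^2+y^2)^k=x^N+k\,x^{N-2}y^2 .
\]
Hence $H_0\simeq\Z/k$. Apply Theorem \ref{thm:real} and Lemma \ref{lem:dual}.
\end{proof}

\begin{corollary}
Fix finitely many finite simplicial complexes, for example the order complexes of all subposets of all intervals of this graph $G$. No complex built from their reduced chain complexes by tensor products, direct sums and shifts has the homology $\bigoplus_\ell H_*^{\Sigma,\ell}(G)$.
\end{corollary}
\begin{proof}
Choose a prime $p$ such that none of the given complexes has $p$-torsion in its homology. By the K\"unneth formula, neither has any complex built from them.
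\end{proof}

\subsection{Diagonality}

We now encode a computation in a pattern. Consider a deterministic Turing machine with a one-sided tape, started at the first cell of the blank tape. We assume that it never leaves the tape and runs forever, idling once it has halted. Some of its states are declared to be \emph{signal states}. A \emph{signal time} is a time $j\ge0$ at which the machine is in one of them.

\begin{proposition}\label{prop:machine}
From such a machine one can effectively construct a pattern $(Q,R)$ with two vertices $\alpha,\omega$ such that the following hold.
\begin{itemize}
\item[(1)] $A(Q,R)$ is concentrated in degrees $0$ and $1$.
\item[(2)] $H_1(A^{j+3}(\alpha,\omega))\ne0$ for every signal time $j$.
\item[(3)] All other blocks are pure.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: a map on strings.} Encode by a string of $n\ge1$ symbols a configuration of the machine on the first $n$ cells, together with a marker, the clock, on one of the cells. Define a partial map $\phi$ on these strings as follows. If the clock is not on the last cell, perform one step of the machine and move the clock one cell to the right, provided that the head stays in the $n$ cells. If the clock is on the last cell and the state is a signal state, return to the initial configuration with the clock on the first cell. In all other cases $\phi$ is undefined.

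A periodic orbit must pass through a return, and the first $n-1$ steps of the machine take place within $n$ cells. So $\phi$ has a periodic string of length $n$ if and only if $n-1$ is a signal time. The relation $v'=\phi(v)$ is recognized by a finite automaton that reads $v$ and $v'$ in parallel.

\emph{Step 2: two sweeps.} A \emph{sweep} has finitely many states, one of them initial, and finitely many transitions. A transition has a source state, an input symbol, an output symbol and a target state, and is determined by the first two. Thus a sweep defines a partial map on strings that preserves length.

Following Elgot and Mezei \cite{EM}, we write $\phi=\phi_2\circ\phi_1$, where the sweep $\phi_1$ runs from left to right and the sweep $\phi_2$ from right to left. The first sweep replaces each symbol $c$ by $(E,c)$, where $E$ is the set of states that the automaton can reach on the preceding symbols of $v$, with arbitrary symbols for $v'$. The state of the second sweep is a set of goal states, initially the accepting states. On reading $(E,c)$, it selects by a fixed rule a move of the automaton, labelled $(c,c')$, from some $e\in E$ to a goal state. It writes $c'$ and takes $\{e\}$ as the new goal set. If $\phi(v)$ is undefined, the first selection is impossible. Otherwise all selections are possible and trace an accepting run, so the output is $\phi(v)$.

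\emph{Step 3: the pattern.} Let $U$ be the set of transitions of $\phi_1$ equipped with a mark $1$ or $3$ in $\Z/4$. Let $V$ be the set of transitions of $\phi_2$ equipped with a mark $0$ or $2$. Write $\mu$ for the mark. For $y,z\in U\sqcup V$, say that $y$ \emph{reads} $z$ if $\mu(y)=\mu(z)+1$ and the input of $y$ is the output of $z$. The vertices of $Q$ are $\alpha$, $\omega$ and the elements of $U$ and $V$. For $u,u'\in U$ and $w,w'\in V$, the arrows are as follows.
\begin{itemize}
\item $\alpha\to u$ if the source of $u$ is initial, and $w\to\omega$ if the source of $w$ is initial.
\item $u\to u'$ if $\mu(u)=\mu(u')$ and the target of $u$ is the source of $u'$.
\item $w'\to w$ if $\mu(w)=\mu(w')$ and the target of $w$ is the source of $w'$.
\item $u\to w$ if one of them reads the other.
\end{itemize}
Let $R$ consist of the pairs $(x,z)$, with $x\in U\cup\{\alpha\}$ and $z\in V\cup\{\omega\}$, for which there is a path $x\to y\to z$ such that $y$ reads $z$ or $x$.

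This \emph{reader} $y$ is unique. If it reads $z$, then its source is determined by $x$, and its mark and input by $z$. The other case is symmetric. Readers of both kinds would give $\mu(x)=\mu(z)+1$ and $\mu(z)=\mu(x)+1$, which is impossible.

No letter leads from $V\cup\{\omega\}$ back to $U\cup\{\alpha\}$. So a word contains at most one letter $t$, which proves (1).

\emph{Step 4: the homology.} View a word $c$ of degree $1$ as a path with a gap at its letter $t_{xz}$. Let $\pi(c)$ be the path obtained by inserting the reader $y$. The unique arrow of $\pi(c)$ from $U$ to $V$ joins $y$ and the vertex that it reads. Hence $\pi(c)$ occurs in the boundary of at most one word other than $c$, namely the one obtained by deleting the vertex that is read. Call this word $c^+$ if it exists. The coefficient of $\pi(c)$ in $\delta(\sum\xi_cc)$ is
\begin{equation}\label{eq:coeff}
\xi_c+\xi_{c^+},
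\end{equation}
where the second term is $0$ if $c^+$ does not exist.

Fix a block. If every sequence $c,c^+,c^{++},\dots$ in it terminates, then \eqref{eq:coeff} shows that $\delta$ is injective in degree $1$ over every field. The block is then pure.

Suppose that some sequence is infinite. At each step the gap moves by one place, to the right if the reader is in $U$ and to the left if it is in $V$. Marks are constant along arrows within $U$ and within $V$. So after a move to the right, the new gap $(x,z)$ has either $z=\omega$ or $\mu(x)=\mu(z)+1$. Thus the gap can turn back only at $\omega$, and similarly only at $\alpha$ when it moves left. The block is therefore $A^{n+2}(\alpha,\omega)$ for some $n\geq1$.

When the gap is next to $\alpha$, the $n$ inner vertices lie in $V$, and their outputs form a string $v$. The passage to $\omega$ replaces them by the run of $\phi_1$ on $v$. The passage back replaces that run by the run of $\phi_2$ on $\phi_1(v)$. So the round trip is completed exactly when $\phi(v)$ is defined, and it replaces $v$ by $\phi(v)$. Consequently $\phi$ has a periodic string of length $n$, and $n-1$ is a signal time. This proves (3).

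Conversely, let $v$ be a periodic string of length $n$. It is the output of a run of $\phi_2$. With the mark $0$, this run gives a word of degree $1$ in $A^{n+2}(\alpha,\omega)$ whose sequence is infinite. Put $\xi_c=(-1)^p$ if the sequence of $c$ is infinite and its gap is at place $p$, and put $\xi_c=0$ otherwise. Then all the expressions \eqref{eq:coeff} vanish. Every path from $\alpha$ to $\omega$ has the form $\pi(c)$, as one sees by deleting the reading end of its arrow from $U$ to $V$. So $\sum\xi_cc$ is a non-zero cycle, which proves (2).
\end{proof}

\begin{theorem}\label{thm:undec}
There is no algorithm that decides whether a finite graph of diameter two is diagonal. The same holds for magnitude homology with coefficients in any fixed field.
\end{theorem}
\begin{proof}
Take the halting states as signal states, and construct $G$ by Proposition \ref{prop:machine} and Theorem \ref{thm:real}. If the machine does not halt, all blocks are pure. Then $A(G)$ is pure, and $G$ is diagonal by Lemma \ref{lem:dual}, over $\Z$ and hence over every field. If it halts, some block has non-zero $H_1$, which is free by Proposition \ref{prop:machine} (1). Then some $H_{\ell-1}^{\Sigma,\ell}(G)$ has positive rank, and $G$ is not diagonal over $\Z$ or over any field. An algorithm would therefore solve the halting problem.
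\end{proof}

\subsection{Poincar\'e series}

For a finite graph $G$ put
\[
P_G(u,q)=\sum_{n,\ell}\rank H_n^{\Sigma,\ell}(G)\,u^nq^\ell.
\]
The magnitude $P_G(-1,q)$ is a rational function \cite{HW}. If \eqref{eq:split} holds for all $\ell$, then $P_G(u,q)$ is rational too, by the transfer matrix method. So the next theorem obstructs \eqref{eq:split} also with rational coefficients.

\begin{theorem}\label{thm:transc}
There is a finite graph $G$ of diameter two for which $P_G(u,q)$ is transcendental over $\Q(u,q)$.
\end{theorem}
\begin{proof}
Choose a machine whose signal times form an infinite set of multiples of $5$ with unbounded gaps. For instance, take one that shuttles across a growing part of the tape and signals once in each round trip, and slow it down by a factor of $5$. Let $(Q,R)$ and $G$ be the associated pattern and graph. Put
\[
f(q)=\sum_\ell\rank H_1(A^\ell(\alpha,\omega))\,q^\ell.
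\]
This series is not a polynomial, and it has arbitrarily long runs of zero coefficients. It is therefore transcendental, since the coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients \cite[\S6.4]{St}. Let $s$ be a new variable, and put $z=(1+s)f(q)$ and $K=\Q(q,z)$.

We use the notation of the proof of Theorem \ref{thm:real}. For each complex $Z$ appearing there, let $p_Z$ be the matrix, indexed by the two end vertices, of the series $\sum\rank H_k(Z^\ell)s^kq^\ell$. The matrix $\chi(q)$ of Euler characteristics of $A_+$ counts paths with signs, so it is rational. By Proposition \ref{prop:machine}, $p_{A_+}=\chi(q)+zL$. Here $L$ has the entry $1$ at the pairs $((\alpha,i),(\omega,i+3))$ and $0$ elsewhere. The matrix $p_{A_-}$ is the transpose. Steps 1 and 4 give
\[
p_A=(p_{A_+}^{-1}+p_{A_-}^{-1}-1)^{-1},\qquad p_\Omega=p_A\,(1-q(p_A-1))^{-1}.
\]
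The matrix $\beta(q)$ counting the letters $b$ is rational, because in lengths $\ell\ge4$ their numbers are the Euler characteristics of the $D^\ell(v,w)$. Extend $p_\Omega$ to the hubs by the zero matrix to get $\Pi_0$, and by the identity matrix to get $\Pi_1$. Steps 3 and 4 give
\[
p_{A(G)}=\Pi_1+\Pi_1\beta\,(1-\Pi_0\beta)^{-1}\Pi_1 .
\]
So the entries of $p_{A(G)}$ lie in $K$. By Lemma \ref{lem:dual}, their sum is $P=P_G(s^{-1},sq)$. Since $H_1(A(G))$ has positive rank, $P\notin\Q(q)$. Hence $z$ is algebraic over $\Q(q,P)$. As $z$ is transcendental over $\Q(s,q)$, so is $P$.
\end{proof}

\end{document}
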